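# A short proof of Ramsey equivalence for stars and caterpillars versus cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyadzhiyska, Clemens, Gupta and Rollin proved that, for a star or suitable caterpillar $T$, attaching a few small cliques to a large clique $K_t$ does not change the Ramsey graphs of $(T,K_t)$. For stars and a single pendant edge they proved this for all $t\ge3$. We give a short, self-contained proof of both statements, each by a single recolouring. The proof also lowers the required size of $t$. For stars, the new bound is independent of the star.

## 1. Introduction

Graphs are finite and simple. We write $F\to(G,H)$ if every red/blue colouring of the edges of $F$ contains a red $G$ or a blue $H$. Two pairs are *Ramsey equivalent*, written $(G,H)\sim(G',H')$, if $F\to(G,H)$ and $F\to(G',H')$ hold for the same graphs $F$.

Szabó, Zumstein and Zürcher [4] introduced this notion for symmetric pairs. Fox, Grinshpun, Liebenau, Person and Szabó [3] asked whether two non-isomorphic connected graphs can be equivalent. Boyadzhiyska, Clemens, Gupta and Rollin [1] found non-trivial connected examples in the asymmetric setting.

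The graph $K_t\cdot aK_b$ consists of a $K_t$ and $a$ pairwise disjoint copies of $K_b$, each sharing exactly one vertex with the $K_t$. We omit $a$ when $a=1$. For $s\ge1$, an *$s$-suitable caterpillar* is obtained from a three-vertex path, its *spine*, by attaching $s$ leaves to each end and at most $s-1$ leaves to the middle vertex.

The main result of [1] is the following. Numbering and comparisons refer to the arXiv version of that paper.

**Theorem 1** ([1, Theorem 1.6]).

**(a)** *For all $s\ge2$ and $t\ge3$, we have $(K_{1,s},K_t)\sim(K_{1,s},K_t\cdot K_2)$.*

**(b)** *Let $a\ge1$ and $b\ge2$, and let $T$ be a star with at least two edges or a suitable caterpillar. For all sufficiently large $t$, we have $(T,K_t)\sim(T,K_t\cdot aK_b)$.*

### What is new

To my knowledge, the proof in [1] is the only previous one. Sections 2 and 3 give a simpler proof of the whole theorem, using no outside result except the existence of Ramsey numbers.

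For (a), the proof in [1] takes an extremal colouring, grows an alternating walk in two directions, and analyses by cases the effect of switching its colours. We make one edge of every blue $K_t$ red, all at once, and delete a minimal set of old red edges. It then suffices to inspect one triangle.

For (b), the proof in [1] introduces *woven* graphs and shows that the trees in question are woven. It controls the intersections of a family of blue cliques, makes a matching in them red, and repairs the red graph one matching edge at a time. A three-case analysis with double counting then excludes blue cliques. We choose a matching in each blue clique first, and keep a maximal disjoint family of these *matchings*. We then write down the new red graph explicitly. Wovenness, the intersection analysis, the iterative repair and the double counting are no longer needed.

Two ideas come from [1]: making a matching inside the blue cliques red, and the pigeonhole argument for caterpillars, which we prove in a shorter form as Lemma 4. Lemma 2 adapts the standard argument that a minimal edge cover is a star forest.

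The bounds in (b) also improve. Throughout, let $n=|V(T)|$, let $r$ be the least positive integer with $K_r\to(T,K_{b-1})$, and put
$$f(m)=2m+(a-1)(2b-1).$$

| $T$ | Condition in [1] | Condition here |
|---|---|---|
| $K_{1,s}$ | $t\ge f(r+2)$ | $t\ge f(2b-2)$ |
| $s$-suitable caterpillar | $t\ge f(r+4(s+1)^2)$ | $t\ge f(r+(s+1)n)$ |

Both new bounds are strictly smaller. Indeed, $r=(n-1)(b-2)+1\ge 2b-3$ by Chvátal [2], and a suitable caterpillar has $n\le3s+2$. The bound for stars is proved in Section 4, which is not needed for Theorem 1.

### Setup

Let $H=K_t\cdot aK_b$, where $a=1$ and $b=2$ in part (a). Since $K_t\subseteq H$, the relation $F\to(T,H)$ implies $F\to(T,K_t)$.

For the converse, fix a graph $F$ and a colouring with no red $T$ and no blue $H$. **From now on, "red" and "blue" always refer to this colouring.** Let $R$ be the set of red edges. We regard edge sets as spanning subgraphs of $F$. A *$t$-clique* is a set of $t$ pairwise adjacent vertices of $F$, and it is *blue* if all its edges are blue.

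It suffices to find a $T$-free set $R'\subseteq E(F)$ that has an edge in every $t$-clique. The partition of $E(F)$ into $R'$ and its complement then shows that $F\not\to(T,K_t)$.

## 2. Proof of part (a)

**Lemma 2.** *Let $T=K_{1,s}$ with $s\ge2$, and let $M$ be a blue matching with vertex set $P$. There is a set $Y\subseteq R$ such that $R'=(R\setminus Y)\cup M$ is $T$-free and every edge of $Y$ has an end that lies in $P$ and on no other edge of $Y$.*

We call such an end *private*.

*Proof.* Choose an inclusion-minimal $Y\subseteq R$ for which $R'$ has maximum degree at most $s-1$. This is possible because $Y=R$ has that property. By minimality, every edge of $Y$ has an end $v$ with
$$s-1=\deg_{R'}(v)=\deg_R(v)-\deg_Y(v)+\deg_M(v).$$
Since $\deg_R(v)\le s-1$, we get $1\le\deg_Y(v)\le\deg_M(v)\le1$. ∎

*Proof of Theorem 1(a).* There is no blue $K_t\cdot K_2$, so every edge leaving a blue $t$-clique is red. In particular, the blue $t$-cliques are pairwise disjoint. Form a matching $M$ by taking one edge from each, and let $P$, $Y$ and $R'$ be as in Lemma 2.

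Suppose that a $t$-clique $X$ has no edge in $R'$. Then $X$ has no edge in $M$, so it is not blue. All its red edges lie in $Y$. Take one of them, $vw$, with private end $v$. Let $K$ be the blue $t$-clique containing $v$, and note that $w\notin K$.

Let $x$ be a third vertex of $X$. Since $v$ is private, $vx$ is blue, so $x\in K$. Since $vx\notin M$, it follows that $x\notin P$. The edge $xw$ leaves $K$, so it is red and lies in $Y$. But it has no private end, because $x\notin P$ and $w$ also lies on $vw\in Y$. This is a contradiction. ∎

## 3. Proof of part (b)

We first choose the matching. This step does not use the structure of $T$.

**Lemma 3.** *Let $m\ge1$ and $t\ge f(m)$. There is a blue matching $M$, with vertex set $P$, such that:*

*(i) Every blue $t$-clique meets $P$.*

*(ii) If a $t$-clique $X$ has no edge in $M$ and $v\in X\cap P$, then there is a set $Z\subseteq X\setminus\{v\}$ of at least $m$ vertices, no $b-1$ of which form a blue clique together with $v$. In particular, $v$ has more than $m-r$ red neighbours in $X$.*

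*Proof.* Put $q=m+(a-1)(b-1)$, so that $t\ge2q+a-1$. For each blue $t$-clique $K$, take a maximal family of pairwise disjoint blue $b$-cliques that each meet $K$ in exactly one vertex. Let $W_K$ be their union. As there is no blue $H$, the family has at most $a-1$ members. Hence
$$|K\setminus W_K|\ge2q\qquad\text{and}\qquad |W_K\setminus K|\le(a-1)(b-1).$$
Choose a matching $M_K$ of $q$ edges inside $K\setminus W_K$. Let $M$ be the union of a maximal family of pairwise vertex-disjoint matchings among the $M_K$. By maximality every $M_K$ has a vertex in $P$, which proves (i).

For (ii), let $M_K$ be the member of this family that covers $v$. The clique $X$ misses an end of each edge of $M_K$, so
$$|X\setminus K|=|K\setminus X|\ge q.$$
Thus $Z=X\setminus(K\cup W_K)$ has at least $m$ vertices. A blue clique formed by $v$ and $b-1$ vertices of $Z$ would avoid $W_K$ and meet $K$ exactly in $v$. This is impossible by the maximality in the choice of $W_K$.

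Finally, there is no red $T$, so any $r$ vertices of the clique $Z$ contain a blue $K_{b-1}$. Hence $v$ has fewer than $r$ blue neighbours in $Z$, and more than $m-r$ red ones. ∎

Now let $T$ be $K_{1,s}$ with $s\ge2$, or an $s$-suitable caterpillar. Put $D=(s+1)n$. Call a vertex *heavy* if its red degree is at least $n$, and *light* if its red degree is at most $s$. No vertex is both. If $T$ is a star, no vertex is heavy.

A heavy vertex has a red neighbour outside any set of fewer than $n$ vertices. So, when we build a red copy of $T$, **leaves at heavy vertices can be added last, greedily.**

**Lemma 4.** *Among any $D+1$ red neighbours of a vertex $v$, at least one is light.*

*Proof.* Suppose not. Then $v$ is heavy, so $T$ is a caterpillar. For each of the $D+1$ neighbours $w$, choose a red star $S_w$ that has centre $w$, has $s$ leaves, and avoids $v$.

If two stars $S_w,S_{w'}$ are vertex-disjoint, we get a red $T$ with spine $wvw'$ by adding the leaves at $v$ greedily.

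Otherwise all the stars meet a fixed one, which has $s+1$ vertices. So some vertex $x$ lies in more than $n$ stars. It is a leaf of at least $n$ of them, and is therefore heavy. Take a star $S_w$ with leaf $x$. We get a red $T$ with spine $vwx$ by choosing the leaves at $w$ among the other $s-1$ leaves of $S_w$ and adding those at $v$ and $x$ greedily. Both cases contradict the choice of colouring. ∎

*Proof of Theorem 1(b).* Let $t\ge f(r+D)$, and take $M$ and $P$ from Lemma 3 with $m=r+D$. Let $R'$ consist of

1. the edges of $M$;
2. the red edges with no end in $P$;
3. the red edges joining a heavy vertex in $P$ to a light vertex outside $P$.

*Every $t$-clique $X$ has an edge in $R'$.* Assume that $X$ has no edge in $M$. If $X$ misses $P$, then by Lemma 3(i) it has a red edge, which is of type 2.

Otherwise take $v\in X\cap P$. By Lemma 3(ii), every vertex of $X\cap P$ has more than $D$ red neighbours in $X$, and in particular is heavy. By Lemma 4, $v$ has a light red neighbour $w\in X$. Since $w$ is not heavy, $w\notin P$. So $vw$ is of type 3.

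*The graph $R'$ is $T$-free.* If $T$ is a star, there are no edges of type 3. Then $R'$ consists of a subgraph of $R$ together with isolated edges, and so is $T$-free.

Let $T$ be a caterpillar, and suppose that $R'$ contains a copy of $T$ with spine $xyz$. If $xy\in M$, then $y\in P$ and $yz$ is of type 3. So $z$ is light and outside $P$, which gives $\deg_{R'}(z)\le s$. But $z$ has degree $s+1$ in the copy. Hence $xy\notin M$, and likewise $yz\notin M$.

Every spine vertex in $P$ therefore lies on an edge of type 3, and so is heavy. Thus each edge of $M$ in the copy joins a leaf to a heavy spine vertex. Delete these leaves. What remains is red, and replacing the leaves greedily gives a red $T$, a contradiction. ∎

This completes the proof of Theorem 1.

## 4. Two by-products

### A bound independent of the star

**Proposition 5.** *Let $s\ge2$, $a\ge1$ and $b\ge2$. If $t\ge f(2b-2)$, and in particular if $t\ge4a(b-1)$, then $(K_{1,s},K_t)\sim(K_{1,s},K_t\cdot aK_b)$.*

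*Proof.* Take $M$ and $P$ from Lemma 3 with $m=2b-2$, and then $Y$ and $R'$ from Lemma 2. Suppose that a $t$-clique $X$ has no edge in $R'$, so that all its red edges lie in $Y$.

Some $v\in X\cap P$ has at most one red neighbour in $X$. Indeed, if $X$ has a red edge we take its private end, and otherwise we use Lemma 3(i). The set $Z$ from Lemma 3(ii) then contains at least $2b-3$ blue neighbours of $v$.

Every edge of $Y$ has an end of degree one in $Y$, so $Y$ is a forest and is bipartite. Hence some $b-1$ of these neighbours span no edge of $Y$. They form a blue clique together with $v$, contrary to Lemma 3(ii). ∎

As a bound valid for all stars, $4a(b-1)$ is optimal up to a factor of $4$. To see this, let $t=a(b-1)\ge3$. Then $K_{2t-1}\to(K_{1,2},K_t)$: if the red edges form a matching, deleting one end of each leaves a blue clique on at least $t$ vertices. However, $K_t\cdot aK_b$ has $2t$ vertices, so the all-blue colouring shows that $K_{2t-1}\not\to(K_{1,2},K_t\cdot aK_b)$.

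### Woven graphs

Our proof bypasses the auxiliary result [1, Proposition 3.1], but Lemma 3 also recovers it with the same bound. A graph $T$ is *$k$-woven* if the following holds. Whenever an edge $uv$ of a graph lies in all its copies of $T$, these copies can be destroyed by deleting at most $k$ other edges at $u$ and at most $k$ other edges at $v$.

**Proposition 6** ([1]). *If $T$ is any $k$-woven graph and $t\ge f(r+2k)$, then $(T,K_t)\sim(T,K_t\cdot aK_b)$.*

*Proof.* Take $M$ and $P$ from Lemma 3 with $m=r+2k$. Add the edges of $M$ to $R$ one at a time, each time deleting edges as in the definition. The resulting graph $R'$ is $T$-free and contains $M$. Each deleted edge can be charged to one of its ends in $P$ so that no vertex is charged more than $k$ times.

A $t$-clique $X$ with no edge in $R'$ therefore has at most $k|X\cap P|$ red edges. By Lemma 3(i), it follows that $X\cap P\neq\emptyset$. Some vertex of $X\cap P$ then has at most $2k$ red neighbours in $X$, contrary to Lemma 3(ii). ∎

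## References

[1] S. Boyadzhiyska, D. Clemens, P. Gupta and J. Rollin, Ramsey equivalence for asymmetric pairs of graphs, *SIAM J. Discrete Math.* 38 (2024), 55–74. arXiv:2206.03898.

[2] V. Chvátal, Tree-complete graph Ramsey numbers, *J. Graph Theory* 1 (1977), 93.

[3] J. Fox, A. Grinshpun, A. Liebenau, Y. Person and T. Szabó, What is Ramsey-equivalent to a clique?, *J. Combin. Theory Ser. B* 109 (2014), 120–133.

[4] T. Szabó, P. Zumstein and S. Zürcher, On the minimum degree of minimal Ramsey graphs, *J. Graph Theory* 64 (2010), 150–164.
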